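# Sharp small-noise rates for Gaussian mixture approximation in relative entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Stuart and Weber showed that a measure concentrating on $n$ nondegenerate modes at temperature $\varepsilon$ is approximated in relative entropy by $n$ well-separated Gaussians. For Bayesian posteriors they obtained the rate $O(\varepsilon)$. We study the best approximation by any fixed number $K\ge n$ of unconstrained Gaussians. In every dimension we compute the exact coefficient of $\varepsilon$, and hence the exact number of components needed to beat the rate $\varepsilon$. In dimension one, for modes with nonzero third derivative, the optimal rate is exactly $\varepsilon^{(2\lfloor K/n\rfloor+1)/3}$. In dimension $d$, the number of components needed for the rate $\varepsilon^a$ is generically of order $na^d$. The results give sharp higher-order Bernstein–von Mises theorems.

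## 1. Setting and previous results

Consider the probability measures
$$\mu_\varepsilon(dx)=Z_\varepsilon^{-1}\exp\big(-V_\varepsilon(x)/\varepsilon-U(x)\big)\,dx\qquad\text{on }\mathbb R^d .$$
We identify measures with their densities. For an integer $s\ge2$ we use the following assumption, required for small $\varepsilon$.

**Assumption $(H_s)$.**

1. $0\le V_\varepsilon(x),U(x)\le Me^{|x|^2}$.
2. There are distinct points $x_1,\dots,x_n$, with a fixed neighbourhood on which $U\in C^s$, the $V_\varepsilon$ are bounded in $C^{s+2}$, and $V_\varepsilon\to V$ pointwise. Each $H_i=D^2V(x_i)$ is positive definite, and $V_\varepsilon(x_{i,\varepsilon})=0$ for some points $x_{i,\varepsilon}\to x_i$.
3. For each $\rho>0$ there is $c>0$ such that the integral of $e^{-V_\varepsilon/\varepsilon-U}$ outside $\bigcup_iB(x_i,\rho)$ is at most $e^{-c/\varepsilon}$ for small $\varepsilon$.

By Arzelà–Ascoli, $V_\varepsilon\to V$ in $C^{s+1}$ near the $x_i$. The standing assumptions (A-1)–(A-5) of [LSW] imply $(H_2)$. Item 3 follows there from locally uniform convergence, positivity of $V$ away from the $x_i$, and quadratic growth.

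Let $\mathcal M_K$ be the set of all mixtures of at most $K$ nondegenerate Gaussians, and put
$$E_K=\inf_{\nu\in\mathcal M_K}D_{\rm KL}(\nu\|\mu_\varepsilon),\qquad \Delta_K=\inf_{\nu\in\mathcal M_K}\|\nu-\mu_\varepsilon\|_{L^1}.$$
Pinsker's inequality gives $E_K\ge\Delta_K^2/2$. All asymptotics are for $\varepsilon\downarrow0$ with $d,n,K$ fixed.

**Previous results.**

* Lu, Stuart and Weber [LSW, Theorem 4.2] found the $\Gamma$-limit for $K=n$, with weights bounded below and means separated. It gives $E_n\to0$. For unimodal posteriors of inverse problems they proved $\mathbb E\,E_1=O(\varepsilon)$ [LSW, Theorem 5.4], and remarked that the same rate holds for $n$ modes and $n$ components.
* Le Minh, Arbel, Forbes and Nguyen [LAFN, Theorem 2.1] proved convergence to zero, without a rate, for truncated mixtures with any $K\ge n$.
* For one mode and one Gaussian, Katsevich and Rigollet [KR] proved the total variation bound $O(d\sqrt\varepsilon)$ and identified the leading error term.
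* Faster rates are known for other approximating families. Skew corrections reach total variation error $O(\varepsilon)$, up to logarithms [DPS, Ka]. Polynomial push-forwards of a Gaussian reach any order [KK].
* Ma, Wu and Yang [MWY] treat a different problem, in which $K\to\infty$ and the target is itself a Gaussian location mixture.

To my knowledge, $O(\varepsilon)$ was the best known rate for $E_K$ for every fixed $K$, and no lower bounds were known for $K>n$.

## 2. New results

Define probability weights and cubic forms by
$$\beta_i\propto e^{-U(x_i)}(\det H_i)^{-1/2},\qquad T_i(z)=D^3V(x_i)[H_i^{-1/2}z]^{\otimes3}.$$
Define $H_{i,\varepsilon}$ and $T_{i,\varepsilon}$ in the same way from $V_\varepsilon$ at $x_{i,\varepsilon}$.

For a cubic form $T=\sum T_{abc}z_az_bz_c$, written with symmetric coefficients in orthonormal coordinates, let $|T|^2=\sum T_{abc}^2$. Its real *slice rank* $\operatorname{sr}(T)$ is the least codimension of a linear subspace on which it vanishes.

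**Theorem 1 (exact first-order term).** Under $(H_2)$, for every $K\ge n$,
$$\lim_{\varepsilon\downarrow0}\frac{E_K}{\varepsilon}=\Lambda_K:=\frac1{12}\min_{\substack{k_1+\dots+k_n\le K\\ k_i\ge1}}\ \sum_{i=1}^n\beta_i\min_{\operatorname{codim}W\le k_i-1}\big|T_i|_W\big|^2 ,$$
where $W$ ranges over linear subspaces of $\mathbb R^d$. In particular, $E_K=o(\varepsilon)$ if and only if
$$K\ge K_*:=n+\sum_i\operatorname{sr}(T_i).$$

Note that $K_*\le n(d+1)$. For $K=n=1$ the constant is the familiar $|T_1|^2/12$; compare [BCG, KR].

**Theorem 2 (exact exponents).** Let $K\ge n$ and $k=\lfloor K/n\rfloor$. Assume $(H_s)$ with $3s\ge2k+2$, and $T_i\ne0$ for all $i$. In every dimension,
$$\Delta_K\ge c\,\varepsilon^{(2k+1)/6}.$$
If $d=1$, then
$$E_K\asymp\varepsilon^{(2k+1)/3},\qquad \Delta_K\asymp\varepsilon^{(2k+1)/6}.$$

Thus, for one skewed mode on the line, $1,2,3,4,\dots$ Gaussians give exactly the rates $\varepsilon,\varepsilon^{5/3},\varepsilon^{7/3},\varepsilon^3,\dots$ in relative entropy.

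**Theorem 3 (every order in every dimension).** Let $r\ge3$, $K\ge n$ and $k=\lfloor K/n\rfloor$.

(a) If $k\ge\binom{d+r}{d}$ and $(H_s)$ holds with $3s\ge r+1$, then $E_K=O(\varepsilon^{(r+1)/3})$.

(b) If $(k+1)\binom{d+2}{2}<\binom{d+r}{d}$, there is a nonzero polynomial $\mathcal P$, depending only on $d,k,r$, with the following property. Assume $(H_{r-1})$ and put $v_{i,j}(z)=D^jV(x_i)[H_i^{-1/2}z]^{\otimes j}/j!$. If $\mathcal P(v_{i,3},\dots,v_{i,r})\neq0$ for every $i$, then $E_K\ge c\,\varepsilon^{r-2}$.

Consequently, suppose $(H_s)$ holds for all $s$ and the Taylor coefficients of $V$ avoid these countably many hypersurfaces. Then for $a>1$, the least $K\ge n$ with $E_K=O(\varepsilon^a)$ lies between $c_d\,na^d$ and $C_d\,na^d$. To see this, take $r=\lceil3a\rceil$ in (a) and $r=\lceil a\rceil+1$ in (b).

**Theorem 4 (a sharp gap in the exponents).** Assume $(H_2)$ and $T_{i,\varepsilon}=T_i+O(\varepsilon^{1/3})$. The latter is automatic if $V_\varepsilon=V$.

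(a) If $K\ge K_*$, then $E_K=O(\varepsilon^{4/3})$.

(b) If $n=1$ and $T_1\ne0$, then
$$E_2\asymp\begin{cases}\varepsilon&\text{if $T_1$ has no real linear factor,}\\ \varepsilon^{4/3}&\text{if $T_1$ has a real linear factor but is not the cube of one,}\\ \varepsilon^{5/3}&\text{if $T_1$ is the cube of a linear form.}\end{cases}$$

Finally, consider the inverse problem of [LSW], with prior proportional to $e^{-U}$ and data $G(x^\dagger)+\sqrt\varepsilon\,\eta$, where $\eta\sim N(0,I)$. The posterior is $\mu_\varepsilon$ with
$$V_\varepsilon=\tfrac12|G-G(x^\dagger)-\sqrt\varepsilon\,\eta|^2,\qquad V=\tfrac12|G-G(x^\dagger)|^2 .$$

**Corollary 5 (Bernstein–von Mises).** Let $G\in C^{s+2}(\mathbb R^d;\mathbb R^d)$ and $0\le U\in C^s$, with $e^{-U}$ integrable and $|G|^2,U\le Me^{|x|^2}$. Suppose that $G(x)=G(x^\dagger)$ has exactly $n$ solutions, that $DG$ is invertible at each, and that $|G-G(x^\dagger)|$ is bounded away from zero outside every neighbourhood of them.

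Then $\mathbb E^\eta E_K=\Lambda_K\varepsilon+o(\varepsilon)$ for every $K\ge n$. The upper and lower bounds for $E_K$ in Theorems 2 and 3 hold for $\mathbb E^\eta E_K$ under the corresponding hypotheses. In particular, if $d=1$, $G$ and $U$ are smooth, and $G''\neq0$ at each solution, then
$$\mathbb E^\eta E_K\asymp\varepsilon^{(2\lfloor K/n\rfloor+1)/3}.$$

**Method and scope.** The gain comes from components whose means are about $\varepsilon^{2/3}$ apart, much less than their standard deviation $\varepsilon^{1/2}$. The separation condition in [LSW] excludes these mixtures. At this scale the target is described by the formal Laplace transform $e^{-T_i/6}$, which in dimension one is that of an Airy function.

The lower bounds hold for all mixtures, including those with vanishing weights or diverging parameters. I do not track the dependence of constants on $d$. For $d\ge2$ and $K\ge K_*$, I do not determine the exact exponent in general.

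## 3. Reduction to one mode

### 3.1 Notation

Put $\delta=\varepsilon^{1/2}$ and $t=\varepsilon^{1/6}$, so that $\delta=t^3$. Let $\phi$ be the standard Gaussian density and $Y$ a standard Gaussian vector, in whichever dimension is relevant. Write $[F]_r$ for the Taylor polynomial of degree $r$ of $F$ at $0$. Write $f=O_*(\lambda)$ if $|f(y)|\le C\lambda e^{-3|y|^2/8}$ for all $y$.

For a polynomial $P$, define its Hermite version $P^H$ by $P(-\nabla)\phi=P^H\phi$. We use three standard facts.

* The map $P\mapsto P^H$ is a linear bijection that preserves degree, top-degree part and parity. Also $\int P^H\phi=P(0)$.
* If $T$ is a cubic form, then $T^H$ is orthogonal in $L^2(\phi)$ to linear functions, and $\mathbb E\,T^H(Y)^2=6|T|^2$.
* If a matrix $O$ has orthonormal rows, it pushes $P^H\phi$ forward to $(P\circ O^\top)^H\phi$.

Fix a small $\rho>0$, and let $B_i=B(x_i,\rho)$ and $B_0=\mathbb R^d\setminus\bigcup_{i\ge1}B_i$. We require that the balls are disjoint and that each segment $[x_i,x_j]$, $i\neq j$, contains the centre of a ball of radius $\rho$ lying in $B_0$.

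At mode $i$ use the coordinates
$$x=x_{i,\varepsilon}+\delta H_{i,\varepsilon}^{-1/2}y.$$
Let $D_i$ be the image of $B_i$, and let $p_i$ be the density in $y$ of $\mu_\varepsilon(\cdot\mid B_i)$. We drop the index $i$ when it is fixed.

On $D$ we have $p\propto\phi e^{-R}$, where $R=V_\varepsilon/\varepsilon-|y|^2/2+U-U(x_{i,\varepsilon})$. For $\rho$ small enough, Taylor's theorem gives
$$|R|\le1+\frac{|y|^2}{16},\qquad R=\sum_{l=1}^{s-1}\delta^lR_l+O\big(\delta^s(1+|y|)^{s+2}\big)\quad\text{on }D. \tag{1}$$
The gradient of the remainder obeys the same bound as the remainder. Here $R_l=v_{l+2,\varepsilon}+u_{l,\varepsilon}$, where $v_{j,\varepsilon}$ and $u_{j,\varepsilon}$ are forms of degree $j$ with bounded coefficients. Moreover $v_{j,\varepsilon}\to v_j$ and $v_{3,\varepsilon}=T_\varepsilon/6$.

Dominated convergence and $(H_s)$ now give
$$Z_\varepsilon\asymp\varepsilon^{d/2},\qquad b_i:=\mu_\varepsilon(B_i)\to\beta_i,\qquad\mu_\varepsilon(B_0)\le e^{-c/\varepsilon},\qquad p\ge c\,e^{-9|y|^2/16}\text{ on }D. \tag{2}$$

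### 3.2 Expansions of the target and of mixtures

**Lemma 6.** There are polynomials $S_\varepsilon$ of degree at most $3s-3$, with $S_\varepsilon(0)=1$ and $S_\varepsilon\to[e^{-T/6}]_{3s-1}$, such that
$$p=S_\varepsilon(-t\nabla)\phi+O_*(t^{3s}). \tag{3}$$
There are also bounded linear forms $\ell_\varepsilon$ such that
$$p=\big(1+\delta\ell_\varepsilon-\delta T_\varepsilon^H/6\big)\phi+O_*(\delta^2). \tag{4}$$

*Proof.* Expand $e^{-R}$ to order $s-1$, with remainder $O(|R|^se^{|R|})$. By (1),
$$\mathbf 1_D\,\phi e^{-R}=\sum_{l<s}\delta^lP_l\,\phi+O_*(\delta^s),$$
where the $P_l$ are polynomials with bounded coefficients, $P_0=1$ and $P_1=-R_1$. The estimate also holds off $D$, because there $|y|\ge c/\delta$.

A product $R_{l_1}\cdots R_{l_j}$ with $l_1+\dots+l_j=l$ has degree at most $l+2j$. Hence $\deg P_l\le3l$, and the part of $P_l$ of degree $3l$ is $(-T_\varepsilon/6)^l/l!$.

Now divide by the total mass $\sum_{l<s}\delta^l\int P_l\phi+O(\delta^s)$. This adds to $P_l$ a bounded combination of $P_0,\dots,P_{l-1}$. It preserves the part of degree $3l$, makes $\int P_l\phi=0$ for $l\ge1$, and leaves the odd polynomial $P_1$ unchanged. This proves (4).

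Write the new $P_l$ as $m_l^H$ and set $S_\varepsilon(z)=\sum_{l<s}t^{3l}m_l(z/t)$. Then (3) holds, $S_\varepsilon(0)=1$, and $S_\varepsilon\to\sum_{l<s}(-T/6)^l/l!$. ∎

A *$k$-term symbol* is a function
$$F(z)=\sum_{j=1}^kw_j\,e^{a_j(z)+Q_j(z)},$$
where $w$ is a probability vector, the $a_j$ are real linear forms, and the $Q_j$ are real quadratic forms of any signature. A family of symbols is *bounded* if the $a_j$ and $Q_j$ are bounded.

For a bounded family and small $t$, the function $e^{|z|^2/2}F(tz)$ is the Laplace transform of a mixture $q_F\in\mathcal M_k$. For every $r$,
$$q_F=[F]_r(-t\nabla)\phi+O_*(t^{r+1}). \tag{5}$$
Indeed, freeze $F$ and apply Taylor's theorem in $t$. The $t$-derivatives of each component density are $O_*(1)$ for small $|t|$, and the Fourier transform identifies the coefficients.

### 3.3 Gluing and splitting

**Lemma 7 (gluing).** Let $q_i=q_{F_i}$ for bounded families of $k_i$-term symbols, with $\sum k_i\le K$.

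(a) If $q_i-p_i=O_*(t^m)$ for all $i$, then $E_K=O(t^{2m})$.

(b) If $q_i-p_i=\delta g_i\phi+O_*(o(\delta))$ for fixed polynomials $g_i$, then $\limsup E_K/\varepsilon\le\frac12\sum_i\beta_i\,\mathbb E\,g_i(Y)^2$.

*Proof.* Let $\nu_i$ be $q_i$ in the coordinate $x$, so that $\nu_i\le C\varepsilon^{-d/2}e^{-c|x-x_{i,\varepsilon}|^2/\varepsilon}$. Put $\bar b_i=b_i/\sum_jb_j$ and $\nu=\sum\bar b_i\nu_i$. Since $\log(1+u)\le\sqrt u$,
$$D_{\rm KL}(\nu\|\mu_\varepsilon)\le\sum_i\bar b_i\int\nu_i\log\frac{\bar b_i\nu_i}{\mu_\varepsilon}+\sum_{i\ne j}\int\sqrt{\nu_i\nu_j}.$$
The last sum is $O(e^{-c/\varepsilon})$. The logarithm is at most $C\varepsilon^{-1}e^{|x|^2}$, so the part of the $i$-th integral outside $B_i$ is at most $O(e^{-c/\varepsilon})$. Also $\log(\bar b_i/b_i)=O(e^{-c/\varepsilon})$.

Put $\Phi(u)=u\log u-u+1$. Since $\int_{D_i}q_i\le1$, we obtain
$$E_K\le\sum_i\bar b_i\int_{D_i}\Phi(q_i/p_i)\,p_i+O(e^{-c/\varepsilon}).$$
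We have $0\le\Phi(u)\le(u-1)^2$. By (2), if $q_i-p_i=O_*(\lambda)$, the integrand is at most $C\lambda^2e^{-3|y|^2/16}$. This proves (a). Dominated convergence and $\Phi(u)\sim(u-1)^2/2$ as $u\to1$ give (b). ∎

**Lemma 8 (splitting).** The weighted components of any $\nu\in\mathcal M_K$ can be partitioned into $n$ groups, giving $\nu=\sum_i\nu_i$, so that
$$\|\nu_i-\mathbf 1_{B_i}\nu\|_1\le n\,\nu(B_0). \tag{6}$$
If $q_i$ denotes $\nu_i/b_i$ in the coordinate $y$ of mode $i$, then
$$\|q_i-p_i\|_1\le C\|\nu-\mu_\varepsilon\|_1+Ce^{-c/\varepsilon}. \tag{7}$$
At least one $q_i$ is a nonnegative combination of at most $\lfloor K/n\rfloor$ Gaussians.

*Proof.* Assign each Gaussian component $\gamma$ to an index $i\ge1$ that maximizes $\gamma(B_i)$. For $j\ne i$, some convex combination $(1-\lambda)B_i+\lambda B_j$ lies in $B_0$. Gaussian measures are log-concave [P], so
$$\gamma(B_0)\ge\gamma(B_i)^{1-\lambda}\gamma(B_j)^\lambda\ge\gamma(B_j).$$
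Thus $\gamma(B_i^c)\le n\gamma(B_0)$. The left side of (6) is at most $\sum_j\nu_j(B_j^c)\le n\nu(B_0)$. Finally, (7) follows from (6), (2) and $\nu(B_0)\le\|\nu-\mu_\varepsilon\|_1+\mu_\varepsilon(B_0)$. ∎

## 4. Proof of Theorem 1

### 4.1 Upper bound

**Lemma 9.** If a cubic form $C$ vanishes on a subspace $W$ of codimension $l$, there is an $(l+1)$-term symbol $F$ with $[F]_3=1+C$.

*Proof.* For $l=0$ take $F=1$. Otherwise choose linear forms $a_0,\dots,a_l$ with sum zero, such that the $a_j-a_0$, $j\ge1$, form a basis of the linear forms vanishing on $W$. Then all $a_j$ vanish on $W$. Every cubic form vanishing on $W$ lies in the ideal generated by this basis. So there are quadratic forms $Q_1,\dots,Q_l$ with
$$\sum_{j=1}^l(a_j-a_0)Q_j=(l+1)C+\frac13\sum_{j=0}^la_j^3 .$$
Put $Q_0=-\sum_{j\ge1}Q_j$ and $F=\frac1{l+1}\sum_{j=0}^l e^{a_j-a_j^2/2+Q_j}$. The claim follows from
$$[e^{a-a^2/2+Q}]_3=1+a+Q+aQ-a^3/3.\qquad∎$$

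Suppose a fixed symbol $F$ satisfies $[F]_r=1+C$, with $C$ a cubic form and $r\in\{3,4\}$. The symbols $F_\varepsilon=e^{t^2\ell_\varepsilon}F$ are bounded, and coefficientwise
$$[F_\varepsilon]_r(tz)=1+\delta\ell_\varepsilon(z)+\delta C(z)+O(t^6).$$
By (4) and (5),
$$q_{F_\varepsilon}-p=\delta\,(C+T_\varepsilon/6)^H\phi+O_*(t^{r+1}). \tag{8}$$

Choose $k_i$ and $W_i$ attaining $\Lambda_K$, and let $\Pi_i$ be the orthogonal projection onto $W_i$. Apply Lemma 9 to $C=(T_i\circ\Pi_i-T_i)/6$. By (8), Lemma 7(b) applies with $g_i=(T_i\circ\Pi_i)^H/6$. Since $\frac12\mathbb E\,g_i^2=|T_i|_{W_i}|^2/12$, we get $\limsup E_K/\varepsilon\le\Lambda_K$.

### 4.2 Lower bound

The idea is that a mixture is symmetric in the directions along which all its means agree.

We use the variational inequality, valid for bounded $f$,
$$D_{\rm KL}(\nu\|\mu_\varepsilon)\ge\int f\,d\nu-\int(e^f-1)\,d\mu_\varepsilon . \tag{9}$$
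Take a sequence $\varepsilon\to0$ and mixtures $\nu=\nu_\varepsilon\in\mathcal M_K$ along which $D_{\rm KL}(\nu\|\mu_\varepsilon)/\varepsilon$ tends to $\liminf E_K/\varepsilon$. This limit is finite by §4.1. Pinsker's inequality gives $\|\nu-\mu_\varepsilon\|_1=O(\delta)$. Taking $f=(c/\varepsilon)\mathbf 1_{B_0}$ in (9) gives $\nu(B_0)=O(\varepsilon)$.

Split $\nu$ by Lemma 8. By (7) and (4), $\|q_i-\phi\|_1=O(\delta)$. Along a subsequence, $q_i$ has a fixed number $k_i\ge1$ of components.

Fix $i$ with $m:=d-k_i+1\ge1$. Choose an $m\times d$ matrix $O_\varepsilon$ with orthonormal rows that maps all component means of $q_i$ to one point $c_\varepsilon$. Pass to a subsequence with $O_\varepsilon\to O$. The range $W_i$ of $O^\top$ has codimension $k_i-1$.

Under each component, $O_\varepsilon y-c_\varepsilon$ is a centred Gaussian. Therefore
$$\int\psi(O_\varepsilon y-c_\varepsilon)\,q_i(y)\,dy=0\quad\text{for every bounded odd }\psi. \tag{10}$$
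Taking $\psi$ to be $\tanh$ of the $j$-th coordinate gives $\mathbb E\tanh(Y_j-c_{\varepsilon,j})=O(\delta)$. As a function of $c_{\varepsilon,j}$, this expectation vanishes at $0$ and has strictly negative derivative. Hence $c_\varepsilon=O(\delta)$.

Let $\psi_i\in C_c^\infty(\mathbb R^m)$ be odd, with $\mathbb E[Y\psi_i(Y)]=0$. Equivalently, $\mathbb E\nabla\psi_i(Y)=0$, so $\mathbb E\psi_i(Y-c_\varepsilon)=O(\delta^2)$. With $g_i=(T_i\circ O^\top)^H/6$, formula (4) yields
$$\int\psi_i(O_\varepsilon y-c_\varepsilon)\,p_i=-\delta\,\mathbb E[\psi_ig_i]+o(\delta),\qquad\int\psi_i(O_\varepsilon y-c_\varepsilon)^2p_i\to\mathbb E\psi_i^2 .$$

Define $f=\delta\psi_i(O_\varepsilon y-c_\varepsilon)$ on each such $B_i$, and $f=0$ elsewhere. By (6) and (10), $\int f\,d\nu=O(\delta\varepsilon)$. Expanding $e^f$ in (9) gives
$$\liminf E_K/\varepsilon\ge\sum_{i:\,k_i\le d}\beta_i\Big(\mathbb E[\psi_ig_i]-\tfrac12\mathbb E\psi_i^2\Big).$$

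Odd test functions are dense in the odd part of $L^2(\phi)$, and density persists under finitely many continuous linear constraints. So we may let $\psi_i\to g_i$. The right side tends to $\frac1{12}\sum_i\beta_i|T_i|_{W_i}|^2$, where we set $W_i=\{0\}$ if $k_i>d$. This is at least $\Lambda_K$. ∎

## 5. The upper bounds in Theorems 2 and 3

By (3), (5) and Lemma 7(a), we have the following criterion.

> $(\ast)$ Suppose $3s\ge r+1$, and at each mode there are bounded $k$-term symbols with $[F_\varepsilon]_r=[S_\varepsilon]_r$. Then $E_{nk}=O(\varepsilon^{(r+1)/3})$.

**Lemma 10.** Given $d$ and $r$, there is a finite set $\mathcal G\subset\mathbb R^d$ with the following property. Every polynomial of degree at most $r$ that is close enough to $[e^{|z|^2/2}]_r$ equals $[\sum_{g\in\mathcal G}w_ge^{g\cdot z}]_r$ for some $w_g\ge0$, of which at most $\binom{d+r}d$ are nonzero.

*Proof.* Take the product Gauss–Hermite rule with $r+1$ nodes per coordinate. It represents $[e^{|z|^2/2}]_r$ with strictly positive weights. No nonzero polynomial of degree at most $r$ vanishes on this grid, so the linear map from weights to moments of order at most $r$ is onto. Nearby polynomials are therefore also represented with positive weights. Carathéodory's theorem for cones reduces the number of nonzero weights to $\binom{d+r}d$. ∎

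**Proof of Theorem 3(a).** The $S_\varepsilon$ have bounded coefficients and $S_\varepsilon(0)=1$. For a fixed large $L$, Lemma 10 therefore applies to $[S_\varepsilon(z/L)e^{|z|^2/2}]_r$, and the resulting weights sum to one. Hence
$$[S_\varepsilon]_r=\Big[\sum_gw_ge^{Lg\cdot z-L^2|z|^2/2}\Big]_r,$$
and $(\ast)$ applies. ∎

In dimension one we can match $2k$ moments with $k$ terms. Tuning a common variance until a Hankel matrix becomes singular is Lindsay's idea [L]; see also [WY]. We must show that this procedure does not degenerate for the target $e^{\gamma z^3}$.

**Lemma 11.** Let $d=1$, $k\ge1$ and $\gamma\ne0$. Suppose $S_\varepsilon(0)=1$ and $[S_\varepsilon]_{2k}\to[e^{\gamma z^3}]_{2k}$. For small $\varepsilon$ there are bounded $k$-term symbols with $[F_\varepsilon]_{2k}=[S_\varepsilon]_{2k}$.

*Proof.* Let $\mathbb P_j$ denote the real polynomials of degree at most $j$, and put $S_0=e^{\gamma z^3}$. For $\varepsilon\ge0$ and $v\in\mathbb R$, define a linear functional on $\mathbb P_{2k}$ by
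$$L_{\varepsilon,v}(x^j)=\partial_z^j\big(S_\varepsilon(z)e^{vz^2/2}\big)\big|_{z=0}.$$
Consider the quadratic form $f\mapsto L_{\varepsilon,v}(f^2)$ on $\mathbb P_k$.

As $v\to\infty$, the numbers $v^{-j/2}L_{\varepsilon,v}(x^j)$ tend to the standard Gaussian moments, uniformly in small $\varepsilon$. So the form is positive definite for a fixed large $v$. For a fixed very negative $v$ we have $L_{\varepsilon,v}(x^2)<0$. Hence there are bounded $v_\varepsilon$ at which the form is positive semidefinite and singular.

*Claim.* If the form of $L=L_{0,v}$ is positive semidefinite on $\mathbb P_k$, it is positive definite on $\mathbb P_{k-1}$.

The generating function $\mathcal F=e^{\gamma z^3+vz^2/2}$ satisfies $\mathcal F'=(vz+3\gamma z^2)\mathcal F$. Thus
$$L(xg)=vL(g')+3\gamma L(g'')\qquad(g\in\mathbb P_{2k-1}).$$
Suppose the claim fails, and take a nonzero $f\in\mathbb P_{k-1}$ of least degree with $L(f^2)=0$. It is nonconstant because $L(1)=1$. By Cauchy–Schwarz, $L(fg)=0$ for all $g\in\mathbb P_k$. Therefore
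$$0=L(xf^2)=2vL(ff')+6\gamma L(ff'')+6\gamma L(f'^2)=6\gamma L(f'^2).$$
This contradicts minimality and proves the claim.

Apply the claim at every limit point of $v_\varepsilon$. It shows that the forms of $L_\varepsilon:=L_{\varepsilon,v_\varepsilon}$ are uniformly positive definite on $\mathbb P_{k-1}$ for small $\varepsilon$. The kernel on $\mathbb P_k$ therefore contains a monic polynomial $f_\varepsilon$ of degree $k$ with bounded coefficients.

This is the $k$-th orthogonal polynomial of $L_\varepsilon$. By Gauss quadrature, its zeros $a_1,\dots,a_k$ are real and simple, and there are $w_j>0$ with $L_\varepsilon(g)=\sum w_jg(a_j)$ on $\mathbb P_{2k-1}$. The identity also holds for $g=f_\varepsilon^2$, where both sides vanish, so it holds on $\mathbb P_{2k}$. The zeros are bounded, and
$$F_\varepsilon=\sum_j w_je^{a_jz-v_\varepsilon z^2/2}$$
has the required properties. ∎

Lemma 11 with $\gamma=-T_i(1)/6$, together with $(\ast)$ for $r=2k$, gives $E_K=O(\varepsilon^{(2k+1)/3})$ when $d=1$. By Pinsker's inequality, Theorem 2 will follow once we prove its lower bound on $\Delta_K$.

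## 6. The lower bound in Theorem 2

A mixture of $k$ Gaussians on the line has $3k-1$ parameters, while Lemma 11 uses only $2k$. We show that the remaining parameters cannot improve the exponent.

The argument adapts the heat-flow method of Kalai, Moitra and Valiant [KMV] for counting zeros of combinations of Gaussians. That zero count was recently used in [ZZ] to compare a mixture with a single Gaussian. Our comparison function is an Airy function, which has infinitely many zeros. We remove them with a moving boundary, and we count sign changes in one direction only.

### 6.1 Counting descents

For a function $f$ on an interval, its *number of descents* $N(f)$ is the supremum of those $l$ for which there are points $\xi_1<\xi_1'<\dots<\xi_l<\xi_l'$ with $f(\xi_j)>0>f(\xi_j')$ for all $j$.

Let
$$A(x,\tau)=e^{\tau x+2\tau^3/3}\operatorname{Ai}(x+\tau^2).$$
The equation $\operatorname{Ai}''(x)=x\operatorname{Ai}(x)$ gives $A_\tau=A_{xx}$ on $\mathbb R^2$. The classical formula $\int_{\mathbb R} e^{zx}\operatorname{Ai}(x)\,dx=e^{z^3/3}$ for $\operatorname{Re}z>0$ [DLMF, 9.10.13] gives
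$$\int_{\mathbb R} e^{zx}A(x,\tau)\,dx=e^{\tau z^2+z^3/3}\qquad(\operatorname{Re}z>-\tau). \tag{11}$$

Let $\alpha$ be the largest zero of $\operatorname{Ai}$. Then $\operatorname{Ai}>0$ on $(\alpha,\infty)$, and we can fix $\omega>0$ with $\operatorname{Ai}'>0$ on $[\alpha-3\omega,\alpha+3\omega]$. For a finitely supported probability measure $\pi$ with weights $\pi_l$ at points $a_l\in[-\omega,\omega]$, put
$$A_\pi(x,\tau)=\sum_l\pi_lA(x-a_l,\tau),\qquad J_\tau=[\alpha-2\omega-\tau^2,\infty).$$

**Lemma 12.** Let $\tau_*\in\mathbb R$, and let $q$ be a nonnegative combination of at most $k$ Gaussian densities. Then $A_\pi(\cdot,\tau_*)-q$ has at most $k$ descents on $J_{\tau_*}$.

*Proof.* **Step 1: $A_\pi$ has no descent.** With $\zeta=x+\tau^2$, the sign of $A_\pi$ is that of $\sum_l\pi_le^{-\tau a_l}\operatorname{Ai}(\zeta-a_l)$. This sum is negative at $\zeta=\alpha-2\omega$, increasing on $[\alpha-2\omega,\alpha+2\omega]$, and positive afterwards. So for every $\tau$, the function $A_\pi(\cdot,\tau)$ is negative at the left endpoint of $J_\tau$ and has no descent on $J_\tau$.

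**Step 2: heat flow creates no descent.** Let $\Omega=\{(x,\tau):\tau'\le\tau\le\tau'',\ x\in J_\tau\}$. Suppose that $u$ is continuous on $\Omega$, solves $u_\tau=u_{xx}$ for $\tau>\tau'$, is negative on the left side of $\Omega$, and tends to zero uniformly as $x\to\infty$. We show that it has no more descents on the top of $\Omega$ than on the bottom.

Each connected component of $\{u\neq0\}\cap\Omega$ meets the bottom or the left side. Otherwise $\tilde u=e^{-\tau}|u|$ would attain a positive maximum over that component, at a point on neither. At this point $\tilde u_\tau-\tilde u_{xx}\ge0$, whereas the equation gives $\tilde u_\tau-\tilde u_{xx}=-\tilde u<0$.

Take points $\xi_1<\xi_1'<\dots<\xi_l<\xi_l'$ on the top that witness $l$ descents. Join each one, within its component, to the bottom or the left side. We use the planar fact that two paths in a closed disc joining interlacing pairs of boundary points must meet. It applies to a bounded truncation of $\Omega$ containing all the paths.

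The positive paths end on the bottom, since $u<0$ on the left side. No negative path can end on the left side, since it would meet the positive path from $\xi_1$. So all the paths end on the bottom. Consecutive paths carry opposite signs and are therefore disjoint, so their endpoints keep their order. This gives $l$ descents on the bottom.

**Step 3: subtracting a suitable bump adds at most one descent.** Let $f$ be continuous on $\mathbb R$, let $w>0$, and let $I$ be an open interval. Choose a subinterval of $I$ on which either $f>0$ throughout or $f\le0$ throughout. Let $\chi$ be a tent function supported on it. Put $\psi=c\chi f$ in the first case and $\psi=c\chi$ in the second, with $c>0$ chosen so that $\int\psi=w$. Then $\psi$ is continuous and nonnegative.

In both cases, $f-\psi$ has the same sign as $f$ outside a single interval, possibly empty, on which $f-\psi\le0$. In a sequence witnessing descents of $f-\psi$, this interval contains no positive point and hence at most one negative point. Deleting the corresponding pair shows that $N(f-\psi)\le N(f)+1$ on any half-line.

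**Step 4: conclusion.** Let $\Gamma$ be the heat kernel. Write
$$q=\sum_{j=1}^{k'}w_j\Gamma(\cdot-m_j,\tau_*-\tau_j),\qquad k'\le k,\quad w_j>0,\quad\tau_1\le\dots\le\tau_{k'}<\tau_*.$$
Fix $\vartheta>0$. Start from $A_\pi(\cdot,\tau_1)$. At each time $\tau_j$, subtract a bump from Step 3 that has mass $w_j$ and is supported in $(m_j-\vartheta,m_j+\vartheta)$. Let each bump then evolve by the heat equation on $\mathbb R$.

At all times the resulting function is $A_\pi$ minus nonnegative terms, so it is negative at the left endpoint of $J_\tau$. It also tends to zero as $x\to\infty$, uniformly on bounded time intervals. By Steps 1–3, it has at most $k$ descents on $J_{\tau_*}$ at time $\tau_*$.

As $\vartheta\to0$, it converges pointwise at time $\tau_*$ to $A_\pi(\cdot,\tau_*)-q$. Descents are witnessed by finitely many strict inequalities, so the limit also has at most $k$. ∎

### 6.2 From descents to distance

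**Proposition 13.** Let $r=2k+1$. Let $P_h$ be polynomials in one variable of degree at most $r$, with $P_h(0)=1$ and $P_h\to[e^{z^3/3}]_r$ as $h\downarrow0$. There is $c>0$ such that, for all small $h$ and every nonnegative combination $q$ of at most $k$ Gaussian densities,
$$\|q-P_h(-h\partial)\phi\|_1\ge ch^r .$$

*Proof.* Take $\mathcal G$ from Lemma 10 with $d=1$, and fix $\sigma>0$ with $\sigma\mathcal G\subset[-\omega,\omega]$. For a fixed small $\lambda>0$ and all small $h$, the polynomial
$$\big[e^{\sigma^2z^2/2-z^3/3}(P_h(z)-\lambda z^r)\big]_r$$
is close to $[e^{\sigma^2z^2/2}]_r$ and has constant term $1$. Lemma 10, rescaled by $\sigma$, gives a probability measure $\pi=\pi_h$ on $\sigma\mathcal G$ such that
$$g(z):=e^{-\sigma^2z^2/2+z^3/3}\sum_l\pi_le^{a_lz}\qquad\text{satisfies}\qquad[g]_r=P_h-\lambda z^r .$$

Put $\tau_*=(h^{-2}-\sigma^2)/2>0$ and $f(y)=h^{-1}A_\pi(y/h,\tau_*)$. By (11),
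$$\int e^{\mathrm i\xi y}f(y)\,dy=e^{-\xi^2/2}g(\mathrm ih\xi).$$
On the imaginary axis $|e^{z^3/3}|=1$, so Taylor's theorem gives
$$|g(\mathrm ih\xi)-[g]_r(\mathrm ih\xi)|\le Ch^{r+1}(1+|\xi|)^{3r+3}e^{\sigma^2h^2\xi^2/2}.$$
By Fourier inversion, uniformly on $\mathbb R$,
$$f-P_h(-h\partial)\phi=-\lambda h^r\,\mathrm{He}_r\,\phi+O(h^{r+1}),$$
where $\mathrm{He}_r$ is the monic Hermite polynomial of degree $r$.

The polynomial $-\mathrm{He}_r$ has $2k+1$ simple real zeros and is positive near $-\infty$. Hence there are fixed compact intervals $I_1<\dots<I_{2k+2}$ of positive length, and $c_1>0$, such that for small $h$
$$(-1)^{j-1}\big(f-P_h(-h\partial)\phi\big)\ge c_1h^r\quad\text{on }I_j .$$

Suppose $\|q-P_h(-h\partial)\phi\|_1<c_1h^r\min_j|I_j|$. Then each $I_j$ contains a point where $(-1)^{j-1}(f-q)>0$. So $x\mapsto A_\pi(x,\tau_*)-hq(hx)$ has at least $k+1$ descents in an interval $|x|\le C/h$. Since $\tau_*^2\sim h^{-4}/4$, this interval lies in $J_{\tau_*}$ for small $h$. This contradicts Lemma 12. ∎

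**End of the proof of Theorem 2.** Let $\nu\in\mathcal M_K$ and $r=2k+1$. By Lemma 8, some $q_i$ has at most $k$ components. Since $T_i$ is odd and nonzero, we can fix a unit vector $\theta$, depending only on $i$, with $\gamma:=-T_i(\theta)/6>0$. Set
$$h=(3\gamma)^{1/3}t,\qquad P_h(z)=\big[S_\varepsilon\big((3\gamma)^{-1/3}z\theta\big)\big]_r .$$
By Lemma 6 and $3s\ge r+1$, we have $P_h\to[e^{z^3/3}]_r$, and the marginal of $p_i$ along $\theta$ equals $P_h(-h\partial)\phi+O(t^{r+1})$ in $L^1$.

The marginal of $q_i$ is a nonnegative combination of at most $k$ Gaussians, and taking marginals contracts $L^1$. Proposition 13 therefore gives $\|q_i-p_i\|_1\ge ct^r$ for small $\varepsilon$, uniformly in $\nu$. By (7), $\Delta_K\ge c'\varepsilon^{(2k+1)/6}$. ∎

## 7. Proofs of Theorems 3(b) and 4

Closeness in $L^1$ does not control moments, but it does after multiplication by a Gaussian. For $f\ge0$ write $\tilde f=f\phi/\int f\phi$. If $q\neq0$ is a nonnegative combination of at most $k$ Gaussians, then $\tilde q\in\mathcal M_k$. A monomial times $\phi$ is bounded, so for $\|q-p\|_1$ small and each multi-index $\mathbf j$,
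$$\Big|\int y^{\mathbf j}(\tilde q-\tilde p)\Big|\le C_{\mathbf j}\|q-p\|_1 . \tag{12}$$
The moments of $\tilde p$ converge to those of $N(0,I/2)$.

### Proof of Theorem 3(b)

We recover Taylor coefficients from moments by Hyvärinen's score-matching equations [H]. For a probability density $f$ with all moments finite, let $\Psi[f]$ be the polynomial of degree at most $r$, without constant term, that satisfies
$$\int\nabla\Psi[f]\cdot\nabla g\;f=\int\operatorname{div}(\nabla g)\;f\quad\text{for all polynomials $g$ of degree at most }r. \tag{13}$$
The Gram matrix of this linear system is positive definite. Thus $\Psi[f]$ is a well-defined rational function of finitely many moments of $f$, and it is Lipschitz near the moments of $N(0,I/2)$. Let $\Psi_j$ denote its homogeneous part of degree $j$.

For $f\in\mathcal M_k$, consider the coefficients of
$$\big(\delta^{2-j}\Psi_j[f]\big)_{3\le j\le r}.$$
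There are $\binom{d+r}d-\binom{d+2}2$ of them. They are rational functions of $k\binom{d+2}2$ variables, namely $\delta$ and the free parameters of the mixture. Their common denominator is a power of $\delta$ times the Gram determinant, so it does not vanish for any mixture and any $\delta>0$.

By hypothesis there are more functions than variables, so the functions are algebraically dependent. Fix a nonzero real polynomial $\mathcal P$ that vanishes on them identically.

Suppose $\Delta_K=o(\delta^{r-2})$ along a sequence. By Lemma 8, after passing to a subsequence there is a fixed mode at which $\|q-p\|_1=o(\delta^{r-2})$, where $q$ has at most $k$ components.

On $D$ we have $\tilde p\propto e^{-|y|^2-R}$. Integrate by parts on $D$. The boundary terms are exponentially small, because $|y|\ge c/\delta$ on $\partial D$. By the gradient form of (1) with $s=r-1$, the polynomial $|y|^2+\sum_{l=1}^{r-2}\delta^lR_l$ solves (13) for $f=\tilde p$ up to an error $O(\delta^{r-1})$. Together with (12), this gives
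$$\Psi[\tilde q]=|y|^2+\sum_{l=1}^{r-2}\delta^l(v_{l+2,\varepsilon}+u_{l,\varepsilon})+o(\delta^{r-2}).$$
Therefore $\delta^{2-j}\Psi_j[\tilde q]\to v_j$ for $3\le j\le r$. By continuity $\mathcal P(v_3,\dots,v_r)=0$, contrary to the assumption.

Hence $\Delta_K\ge c\delta^{r-2}$, and Pinsker's inequality finishes the proof. ∎

### Proof of Theorem 4

Here $T_{i,\varepsilon}-T_i=O(t^2)$.

**(a)** At each mode apply Lemma 9 to $C=-T_i/6$, using $1+\operatorname{sr}(T_i)$ terms. Formula (8) with $r=3$ gives $q_i-p_i=O_*(t^4)$. Lemma 7(a) gives $E_K=O(t^8)=O(\varepsilon^{4/3})$.

**(b)** If $T$ has no real linear factor, then $\operatorname{sr}(T)\ge2$, and Theorem 1 gives $E_2\asymp\varepsilon$.

Suppose $T$ is a cube. Apply Lemma 11 with $k=2$ to the constant family $e^{z^3}$, and substitute a linear form for $z$. This gives a two-term symbol with $[F]_4=1-T/6$. Formula (8) with $r=4$ and Lemma 7(a) give $E_2=O(\varepsilon^{5/3})$. The matching lower bound is Theorem 2 with $k=s=2$.

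By (a) and Pinsker's inequality, it remains to prove the following: if $\Delta_2=o(t^4)$ along a sequence, then $T$ is a cube.

Write $\kappa_j(z)$ for the $j$-th cumulant of $z\cdot y$. By (4), the moments of $\tilde p$ agree up to $O(\delta^2)$ with those generated by
$$e^{|z|^2/4}\big(1-\delta T_\varepsilon(z/2)/6+\delta\,\ell'_\varepsilon(z)\big),$$
for some bounded linear forms $\ell'_\varepsilon$. By Lemma 8 and (12), there are therefore mixtures $\tilde q\in\mathcal M_2$ with
$$\kappa_3=-\delta T/8+o(\delta),\qquad\kappa_4=o(t^4). \tag{14}$$

Let the weights of $\tilde q$ be $w$ and $1-w$, and put $u=w(1-w)$ and $\sigma=1-2w$. Let $a(z)$ and $b(z)$ be the differences of the two component means and variances of $z\cdot y$. Up to a polynomial of degree two, the cumulant generating function is $\log(1-w+we^{a+b/2})$. Hence
$$\kappa_3=u(3ab+\sigma a^3),\qquad\kappa_4=u\big(3b^2+6\sigma a^2b+(1-6u)a^4\big).$$
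With $g=b+\sigma a^2/3$, and using $\sigma^2=1-4u$, these become
$$\kappa_3=3u\,ag,\qquad\kappa_4=u\Big(3g^2+4\sigma a^2g-\tfrac23(1-u)a^4\Big).$$

Let $m=\max(|a|,|g|^{1/2})$, using coefficient norms. By (14), $um^3\ge ct^3$. Since $u\le1/4$, this gives $m\ge ct$ and then $um^4\ge ct^4$. So $\kappa_4/(um^4)\to0$.

Pass to a subsequence along which $w$ converges and $(a/m,g/m^2)\to(\hat a,\hat g)\ne(0,0)$. With $u,\sigma$ replaced by their limits,
$$3\hat g^2+4\sigma\hat a^2\hat g-\tfrac23(1-u)\hat a^4=0 .$$
This forces $\hat a\ne0$. On the half-space $\{\hat a>0\}$, the continuous function $\hat g/\hat a^2$ is a root of a fixed quadratic with nonzero constant term. Hence $\hat g=\lambda\hat a^2$ for a constant $\lambda\neq0$.

Along the subsequence, $\kappa_3/(3um^3)\to\lambda\hat a^3\neq0$, while $\kappa_3/\delta\to-T/8\neq0$. So $T$ is a multiple of $\hat a^3$, and hence is the cube of a real linear form. ∎

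## 8. Proof of Corollary 5

Let $\eta_\varepsilon$ be any deterministic family with $|\eta_\varepsilon|\le\varepsilon^{-1/4}$, so that $\sqrt\varepsilon\,\eta_\varepsilon\to0$. The inverse function theorem supplies zeros $x_{i,\varepsilon}\to x_i$ of $V_\varepsilon$, and $H_i=DG(x_i)^\top DG(x_i)$ is positive definite. Outside any neighbourhood of the $x_i$ we have $V_\varepsilon\ge c>0$ for small $\varepsilon$. Since $e^{-U}$ is integrable, $(H_s)$ holds, with a limit $V$ that does not depend on the family.

The conclusions of Theorems 1–3 therefore hold uniformly over $|\eta|\le\varepsilon^{-1/4}$. Otherwise a sequence violating uniformity would define a family contradicting one of those theorems.

For arbitrary $\eta$, test with $N(x^\dagger,\varepsilon I)$ and use $Z_\varepsilon\le\int e^{-U}$. This gives $E_K\le C(1+|\eta|^2)/\varepsilon$. So the event $|\eta|>\varepsilon^{-1/4}$ has probability tending to zero, and its contribution to $\mathbb E^\eta E_K$ is smaller than every power of $\varepsilon$. Taking expectations proves the claims.

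For the last statement, note that in dimension one $V'''(x_i)=3G'(x_i)G''(x_i)$. ∎
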